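\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\LL}{LL}
\newcommand{\C}{\mathbf C}
\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
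\newcommand{\OO}{\mathcal O}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Hc}{H_{\mathrm c}}
\newcommand{\Uc}{\mathcal U_{\mathrm c}}
\newcommand{\Ub}{\overline{\mathcal U}}

\begin{document}
\title{On non-abelian Lubin--Tate theory for $\GL(2)$\\ via restriction to a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short local proof of a theorem of Tsushima: over a local field of odd characteristic, the cohomology of the Lubin--Tate curve matches the three representations which Bushnell and Henniart attach to an admissible pair. At infinite level, each component of the curve has an equation $N(u)-N(v)=t$, where $N$ is a norm map between discs. This equation shows that a diagonal torus has no invariants in the cohomology. It follows that a single character of a torus identifies all three representations, and we read off that character from the leading terms of $N$.
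\end{abstract}

\section{Introduction}
Non-abelian Lubin--Tate theory (NALT) describes the cuspidal part of the cohomology of the Lubin--Tate tower by the local Langlands and Jacquet--Langlands correspondences (LLC and LJLC). It was formulated in \cite{Ca} and proved by global methods in \cite{Bo} and \cite{HT}. The part concerning the LJLC has a local proof, due to Strauch \cite{St} and Mieda \cite{Mi1}, which leaves the action of the Weil group undetermined.

Let $F$ be a local field of odd characteristic and $D$ the quaternion division algebra over $F$. An admissible pair $(L/F,\chi)$ gives explicit representations $\pi_\chi$, $\rho_\chi$, $\tau_\chi$ of $\GL_2(F)$, $D^\times$, $W_F$ (cf.\ \cite{BH}). Tsushima \cite[Theorem 5.17]{Ts} proved by local means that the first cohomology $\Uc$ of the Lubin--Tate curve satisfies
\[
\Hom_{\GL_2(F)}(\Uc,\pi_\chi)\simeq\rho_\chi\otimes\tau_\chi .
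\]
In this paper we give a simpler proof, for all admissible pairs and all $\ell\ne p$. The precise statement is Theorem \ref{main}. Two points in the printed statement of \cite{Ts} need correction; see Remark \ref{corr}.

The proof in \cite{Ts} constructs three families of affinoids with good reduction at finite level. It computes the action of open subgroups of $\GL_2(F)\times D^\times$ on the reductions, and identifies their cohomology with types by means of linking orders, Heisenberg groups and Deligne--Lusztig theory. Types are realized in a similar way at infinite level in \cite{We}, \cite{BW}, \cite{IT}, \cite{To} and, most recently, \cite{On}. There the passage from the reduction to the tower requires a further theorem of Mieda \cite{Mi2}. Takaya \cite{Ta} extends the method of affinoids to unramified CM points of local Shimura varieties. In another direction, Cotner and Feng \cite{CF} study parameters of tame cuspidal representations of general groups by local methods, using Fargues--Scholze theory and modular functoriality.

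Our point is that no type has to be realized. We prove that $\Uc$ has no invariants under the diagonal torus $L^\times/F^\times$ (Proposition \ref{van}). Thus, if $\pi\otimes\rho^\vee$ occurs in $\Uc$, then $\pi$ and $\rho$ have no character of $L^\times$ in common. Suppose that they contain characters $\theta_1$ and $\theta_2$ which differ by a tame twist. Then each contains one of the two characters and omits the other, and Mackey's formula shows that this determines both $\pi$ and $\rho$. So it is enough to find one character of $L^\times\times L^\times\times W_L$ in the cohomology, and only as a subquotient. For this we need neither good reduction, nor nearby cycles, nor the action on the reduction of any element outside this group. Non-minimal pairs need no separate treatment. On the other hand, we do not recover the results of \cite{Ts} on good reduction.

Besides class field theory and the foundations of \'etale cohomology, we use three results: Weinstein's equation for the curve at infinite level (Theorem \ref{We}), the classification by admissible pairs (\S\ref{types}), and the theorem of Strauch and Mieda (Theorem \ref{SM}). The last two are also used in \cite{Ts}; the first replaces the formal models and determinant morphisms used there. We use no result of \cite{Ts}, and neither the NALT nor the explicit LLC or LJLC.

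The affinoids near CM points, the decomposition of the coordinates under $L$, and the three curves over finite fields go back to Weinstein \cite{We} (cf.\ \cite{BW}, \cite{Ts}). Lemma \ref{transfer} is an elementary substitute, for curves, for the injectivity criteria of \cite{Ts} and \cite{Mi2}. Proposition \ref{van} is a geometric form of one half of the dichotomy of Tunnell \cite{Tu} and Waldspurger \cite{Wa}. Lemma \ref{mackey} is close in spirit to Henniart's characterization of representations by traces of very regular elements \cite{He}, which is applied to affinoids in \cite{BW2}.

In \S\ref{s2} we introduce the coordinates and the affinoids, and in \S\ref{s3} we compute the action of the torus. In \S\ref{s4} we prove three facts on cohomology. In \S\ref{s5} we state the main theorem and reduce it to Proposition \ref{key}, which is proved in \S\ref{s6}.

\begin{notation}
The field $F$ has characteristic $p\ne2$ and residue field $\F_q$. Let $\C$ be a completed algebraic closure of $F$, with residue field $\F\subset\C$. For a local field $E$ we put $U_E^0=\OO_E^\times$ and $U_E^i=1+\mathfrak p_E^i$ for $i\ge1$. The reciprocity map $\mathbf a_E\colon W_E\to E^\times$ sends geometric Frobenius elements to uniformizers; through it we view characters of $E^\times$ as characters of $W_E$. We put $n_\sigma=v_F(\mathbf a_F(\sigma))$. The quadratic character of $\F_q^\times$ is $\kappa$. We fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$, hence $q^{1/2}$. Cohomology has coefficients in $\overline{\mathbb Q}_\ell$ unless others are shown. The twist $(1/2)$ multiplies the action of $\sigma\in W_F$ by $q^{-n_\sigma/2}$.
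\end{notation}

\section{Reductions of affinoids in norm coordinates}\label{s2}
In this section we write the Lubin--Tate curve as a difference of two norms and take leading terms.

\subsection{Review on the curve at infinite level}
Choose a uniformizer $\varpi$ of $F$. Let $\mathscr F_0$ be the additive formal $\OO_F$-module over $\F$ on which $\F_q$ acts by scalars and $\varpi$ by $x\mapsto x^{q^2}$. Its endomorphism ring is $\OO_D=\F_{q^2}[[\varphi]]$, where $\varphi(x)=x^q$. For an open subgroup $K$ of $K_0=\GL_2(\OO_F)$, let
\[
\LT_K=\coprod_{h\in\mathbb Z}\X_K^{(h)}
\]
be the Lubin--Tate curve of level $K$ over $\C$, decomposed by the height of the quasi-isogeny. Each $\X^{(h)}_{K_0}$ is an open disc, and $\LT_K\to\LT_{K_0}$ is finite \'etale. The group $G=\GL_2(F)\times D^\times\times W_F$ acts on the tower on the right, and on functions and cohomology by pull-back. The element $(g,d,\sigma)$ lowers $h$ by $v_F(\det(g)\Nrd(d)^{-1})-n_\sigma$. Up to isomorphism, these data do not depend on $\varpi$.

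Let $\DD$ be the perfectoid open unit disc over $\C$. We give it a $D$-module structure and a second $F$-module structure by
\[
\Bigl(\sum a_i\varphi^i\Bigr)\cdot x=\sum a_ix^{q^i},\qquad
\Bigl(\sum a_i\varpi^i\Bigr)*x=\sum(-1)^ia_ix^{q^i}.
\]
The series
\[
\delta(x,y)=\sum_{i\in\mathbb Z}(-1)^ix^{q^i}y^{q^{1-i}}
\]
defines an alternating $F$-bilinear map $(\DD,\cdot)^2\to(\DD,*)$, and $\delta(d\cdot x,d\cdot y)=\Nrd(d)*\delta(x,y)$. The $\varpi$-adic Tate module of a lift of $\mathscr F_0$ to $\OO_\C$ embeds in $\DD(\C)$ by $(x_i)\mapsto\lim x_i^{q^{2i}}$.

The following is proved in \cite[\S2]{We} and \cite[\S\S2.10, 2.11]{BW}. See \cite[\S\S1.1, 1.2]{IT} for the formulas in these conventions.

\begin{theorem}\label{We}
{\rm 1.} The tower has a limit $M$, which is a perfectoid space. The inverse image $\W_\infty\subset M$ of a closed disc $\W\subset\LT_{K_0}$ is affinoid, and its ring of functions is the completion of $\varinjlim_K\OO(\W_K)$ for the supremum norm.

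{\rm 2.} There is $t\in\DD(\C)$ with $\widehat{F^{\rm ab}}=\F((t^{1/p^\infty}))$ such that the universal basis $(x,y)$ of the Tate module identifies $M$ with the inverse image under $\delta\colon\DD^2\to\DD$ of the locally profinite set $F^\times*t$. The part of height zero is the inverse image of $\OO_F^\times*t$.

{\rm 3.} Pull-back by $(g,d,1)$ sends $(x,y)$ to $(d^{-1}\cdot x,d^{-1}\cdot y)g$. Pull-back by $(1,1,\sigma)$ is $\sigma$-semilinear and raises $x$ and $y$ to the power $q^{-n_\sigma}$.
\end{theorem}

\subsection{Norm coordinates}
Let $L\subset\C$ be a quadratic extension of $F$, with conjugation $l\mapsto\bar l$, norm-one group $L^1$ and residue field $\F_Q\subset L$. We choose $\varpi$, a uniformizer $\varpi_L$ of $L$, an element $\epsilon\in L^\times$ with $\bar\epsilon=-\epsilon$, and an integer $e$, as follows:
\[
\begin{array}{llll}
L/F\text{ unramified}: &\varpi_L=\varpi, &\epsilon\in\F_{q^2}, &e=q+1,\\
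L/F\text{ ramified}: &\varpi_L^2=\varpi, &\epsilon=\varpi_L^{-1}, &e=2.
\end{array}
\]
For $l\in L^\times$, let $[l]$ be the residue class of $\bar l/l$. This gives an isomorphism $L^\times/F^\times U_L^1\simeq\boldsymbol\mu_e$.

We embed $L$ in $D$ so that $\F_Q$ acts on $\DD$ by scalars and $\varpi_L\cdot x=x^Q$. We embed it in $\mathrm M_2(F)$ by the basis $(1,\epsilon)$. Put $B(x,y)=\delta(x,\epsilon\cdot y)$ and $N(x)=B(x,x)$. In the unramified and the ramified case respectively,
\begin{equation}\label{B}
B(x,y)=-\epsilon\sum_{i\in\mathbb Z}x^{q^i}y^{q^{1-i}},\qquad
B(x,y)=\sum_{i\in\mathbb Z}(-1)^ix^{q^i}y^{q^{-i}}.
\end{equation}
So $B$ is symmetric. The lowest term of $N(x)$ is $-2\epsilon x^{q+1}$ or $x^2$, whence $|N(x)|=|x|^e$. Also $N(l\cdot x)=\Nr_{L/F}(l)*N(x)$ for $l\in L$.

We define coordinates $(u,v)$ by $x=u+v$ and $y=\epsilon\cdot(u-v)$. Then
\begin{equation}\label{eq}
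\delta=N(u)-N(v).
\end{equation}
Since $x$ and $y$ are the values at $1$ and $\epsilon$ of the $F$-linear map $l\mapsto l\cdot u+\bar l\cdot v$, an element $(g,d)\in L^\times\times L^\times$ acts by
\begin{equation}\label{gd}
(u,v)\mapsto(gd^{-1}\cdot u,\ \bar gd^{-1}\cdot v).
\end{equation}

The Lubin--Tate $\OO_L$-module with $[\varpi_L](x)=x^Q+\varpi_Lx$ lifts $\mathscr F_0$. Write its Tate module as $\OO_L\epsilon\cdot u_0\subset\DD(\C)$. By Lubin--Tate theory over $L$ (cf.\ \cite[\S2]{We}), we have $\widehat{L^{\rm ab}}=\F((u_0^{1/p^\infty}))$ and
\begin{equation}\label{LT}
\sigma(u_0)=s_0\cdot u_0\qquad\text{if }\sigma\in W_L,\quad\mathbf a_L(\sigma)=\varpi_L^rs_0,\quad s_0\in\OO_L^\times .
\end{equation}
The $\OO_F$-basis $(u_0,\epsilon\cdot u_0)$ gives a point of $M$ of height zero, with $(u,v)=(u_0,0)$. So we may and do take $t=N(u_0)$.

\begin{lemma}\label{torsor}
Let $\xi=\Spa(C',C'^+)\to\DD$ be a geometric point. The fibre of $N\colon\DD\to\DD$ over $\xi$ is $\xi$ if $\xi$ maps to the origin. Otherwise it is $L^1$-equivariantly isomorphic to $\xi\times L^1$.
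\end{lemma}
\begin{proof}
The first case follows from $|N(x)|=|x|^e$. Away from the origin, $N$ is a base change of the extension $\F((z^{1/p^\infty}))\to\F((x^{1/p^\infty}))$ given by $z\mapsto N(x)$. Substituting $z=t$ and $x=u_0$ identifies this with $\widehat{F^{\rm ab}}\subset\widehat{L^{\rm ab}}$. By class field theory, the latter is a completed Galois extension with group $L^1$, acting as in \eqref{LT}.
\end{proof}

\subsection{The affinoids}\label{aff}
Fix integers $j>n\ge0$. In the ramified case we assume that $n=2m-1$ is odd. Let $\Z\subset M$ be the open affinoid defined by
\[
|u-u_0|\le|u_0|^{Q^n},\qquad\delta\in U_F^j*t .
\]
We define functions $X$ and $Y=(v/u_0^a)^b$ and a polynomial $P$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 &X&a&b&P(X)\\ \hline
\text{unramified, }n=0&u/u_0&1&1&X^{q+1}-1\\
\text{unramified, }n>0&(u-u_0)/u_0^{Q^n}&q^n&q^n&X^q+X\\
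\text{ramified}&(u-u_0)/u_0^{Q^n}&q^{m-1}(q+1)/2&q^m&2(-1)^{m-1}(X^q-X)
\end{array}
\]
We write $f\equiv f'$ if $f-f'$ has supremum norm less than $1$ on $\Z$.

\begin{lemma}\label{red}
On $\Z$ we have $|X|,|Y|\le1$ and $Y^e\equiv P(X)$. The function $X$ maps $\Z(\C)$ onto $\OO_\C$.
\end{lemma}
\begin{proof}
The last assertion holds because $N(v)=N(u)-t$ can be solved for any $u$, by Lemma \ref{torsor}. On $\Z$ we have $|\delta-t|\le|u_0|^{eq^j}<|u_0|^{ea}$. For $n=0$ it now suffices to divide \eqref{eq} by $-2\epsilon u_0^{q+1}$.

Let $n>0$ and put $w=u-u_0=u_0^{Q^n}X$. Then \eqref{eq} reads
\[
N(v)=2B(w,u_0)+N(w)-(\delta-t),
\]
and $|N(w)|<|u_0|^{ea}$ because $Q^n>a$. In the $i$-th term of the series \eqref{B} for $B(w,u_0)$, the exponent of $u_0$ is $q^{2n+i}+q^{1-i}$ in the unramified case and $q^{n+i}+q^{-i}$ in the ramified case. Its minimum is $ea$, attained exactly at $i=-n,1-n$ and at $i=-m,1-m$ respectively. Hence $|v|\le|u_0|^a$, and
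\[
(v/u_0^a)^{q+1}\equiv X^{q^{1-n}}+X^{q^{-n}},\qquad
(v/u_0^a)^2\equiv2(-1)^{m-1}\bigl(X^{q^{1-m}}-X^{q^{-m}}\bigr)
\]
respectively. Raise these to the power $b$.
\end{proof}

Let $\mathcal C$ be the affine curve $Y^e=P(X)$ over $\F$. It is smooth, connected and defined over $\F_Q$. We will not need to know whether it is the whole reduction of $\Z$.

\section{Action of the torus on the reductions}\label{s3}
In this section we compute the action of $H=L^\times\times L^\times\times W_L\subset G$. For $\gamma=(g,d,\sigma)\in H$, we write
\[
s=\mathbf a_L(\sigma)=\varpi_L^rs_0\quad(s_0\in\OO_L^\times),\qquad c=gd^{-1}s^{-1},
\]
and let $\zeta_s\in\F_Q^\times$ be the residue class of $s_0$. Put
\[
U=\{l\in U_L^n\mid\Nr_{L/F}(l)\in U_F^j\}=(L^1\cap U_L^n)U_F^j ;
\]
the equality holds since every element of $U_F^j$ is a square in $U_F^j$. Let $\Gamma\subset H^0\subset H$ be the subgroups defined by $c\in U$ and by $c\in\OO_L^\times$. Then $H^0$ is the stabilizer of the part of height zero, and $[H^0:\Gamma]$ is finite.

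Put $A=U/(U\cap U_L^{n+1})$. If $n=0$, then $A=\boldsymbol\mu_{q+1}$, and we let it act on $\mathcal C$ by multiplying both coordinates. If $n>0$, the map $1+\beta\varpi_L^n+\cdots\mapsto\beta$ identifies $A$ with the group of roots of the additive polynomial $P$, and we let it act by $(X,Y)\mapsto(X+\beta,Y)$. In both cases $\boldsymbol\mu_e$ acts by multiplying $Y$. Define
\begin{equation}\label{omega}
\omega(\gamma)=
\begin{cases}
[g]&\text{if $n$ is even},\\
[d]^{-1}&\text{if $n$ is odd and $L/F$ is unramified},\\
[d]^{-1}(-1)^r\kappa(\zeta_s)&\text{if $L/F$ is ramified}.
\end{cases}
\end{equation}
We let $\gamma\in\Gamma$ act on $\mathcal C$ by $(c,\omega(\gamma))\in A\times\boldsymbol\mu_e$ on the coordinates and by $\sigma$ on the constants.

\begin{lemma}\label{act}
An element $\gamma\in H^0$ stabilizes $\Z$ if $\gamma\in\Gamma$, and otherwise moves it to a disjoint affinoid. For $\gamma\in\Gamma$, the functions $\gamma^*X$ and $\gamma^*Y$ are congruent to those given by the action on $\mathcal C$.
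\end{lemma}
\begin{proof}
By Theorem \ref{We}.3, \eqref{gd} and \eqref{LT},
\[
\gamma^*u=cs_0\cdot u,\qquad\gamma^*v=cs_0(\bar g/g)\cdot v,\qquad\gamma^*u_0=s_0\cdot u_0 .
\]
So the inverse image of $\Z$ is defined by $|u-c^{-1}\cdot u_0|\le|u_0|^{Q^n}$ and $\Nr_{L/F}(c)*\delta\in U_F^j*t$. As $|c^{-1}\cdot u_0-u_0|\le|u_0|^{Q^n}$ exactly when $c\in U_L^n$, the first assertion follows.

Let $\gamma\in\Gamma$. A unit of $L$ acts on $\DD$ as multiplication by its residue class, up to higher terms. Write $\zeta_c$ for the residue class of $c$. If $n=0$, we get $\gamma^*X\equiv\zeta_cX$. If $n>0$ and $c=1+\beta\varpi_L^n+\cdots$, we have
\[
\gamma^*(u-u_0)=s_0\cdot\bigl(c\cdot(u-u_0)+(c-1)\cdot u_0\bigr),
\]
and so $\gamma^*X\equiv\zeta_s^{1-Q^n}(X+\beta)=X+\beta$. In all cases
\[
\gamma^*Y\equiv\bigl(\zeta_c[g]\zeta_s^{1-a}\bigr)^bY .
\]
For even $n$ the factor is $\zeta_c[g]$, as required. For odd $n$ we have $\zeta_c=1$ and $[g]=[d][s]$. In the unramified case $\zeta_s^{1-a}=\zeta_s^{1-q}=[s]^{-1}$ and $b\equiv-1\pmod{e}$. In the ramified case $\zeta_s^{1-a}=\kappa(\zeta_s)$ and $[s]=(-1)^r$. This gives \eqref{omega}.
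\end{proof}

\section{Lemmas on \'etale cohomology}\label{s4}
In this section we use finiteness and Poincar\'e duality for smooth rigid curves \cite[Chapters 6 and 7]{Hu}. Put
\[
\Uc=\varinjlim_K\bigoplus_{h\in\mathbb Z}\Hc^1(\X^{(h)}_K)(1/2).
\]
Each $\Hc^1(\X^{(h)}_K)$ is finite-dimensional, and $\GL_2(F)\times D^\times$ acts smoothly on $\Uc$ (cf.\ \cite[\S2.5]{St}). We call $K$ \emph{adapted} if it is an open pro-$p$ subgroup of $K_0$ normalized by $L^\times$. Then $H$ acts on $\LT_K$. Since $L^\times/F^\times$ is compact, there are arbitrarily small adapted subgroups.

\subsection{Affinoids in a curve}
\begin{lemma}\label{transfer}
Let $\W\subset\X_K^{(0)}$ be a quasi-compact open subset.

{\rm 1.} Suppose that $\W$ is affinoid with ring $R$, and put $\overline\W=\Spec R^\circ/R^{\circ\circ}$. A dominant morphism $\overline\W\to\mathcal C$ induces a surjection $\Hc^1(\W)\to\Hc^1(\mathcal C)$. It is equivariant for compatible semilinear automorphisms of $\W$ and $\mathcal C$.

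{\rm 2.} The kernel of $\Hc^1(\W)\to\Hc^1(\X_K^{(0)})$ has a finite basis which is permuted by all automorphisms of the pair $(\X_K^{(0)},\W)$.
\end{lemma}
\begin{proof}
1. The pair $(R^\circ,R^{\circ\circ})$ is henselian, so finite \'etale coverings of $\overline\W$ lift uniquely to $R^\circ$. This gives natural maps
\[
H^1(\mathcal C,\mathbb Z_\ell)\to H^1(\overline\W,\mathbb Z_\ell)\to H^1(\W,\mathbb Z_\ell).
\]
Some component of the curve $\overline\W$ has function field finite over that of $\mathcal C$. Its absolute Galois group has image of finite index in $\pi_1(\mathcal C)$, so the first map is injective. The second is injective because $R^\circ$ is integrally closed in $R$: a finite covering with a section over $R$ has a section over $R^\circ$. Now apply Poincar\'e duality to $\mathcal C$ and to $\W$.

2. Let $S$ be the complement of $\W$. As $\X_K^{(0)}$ has no quasi-compact component, there is an exact sequence
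\[
0\to\Hc^0(S,\mathbb Z/\ell^i)\to\Hc^1(\W,\mathbb Z/\ell^i)\to\Hc^1(\X_K^{(0)},\mathbb Z/\ell^i).
\]
The first group consists of the locally constant functions on $S$ with quasi-compact support, and it is finite. So $S$ has finitely many quasi-compact open and closed subsets. The minimal non-empty ones give a basis for every $i$. Pass to the limit.
\end{proof}

\subsection{Review on the curves over finite fields}
The next lemma is classical (cf.\ \cite[Sommes trig., \S4]{De}).

\begin{lemma}\label{curve}
Let $\psi$ and $\eta$ be non-trivial characters of $A$ and $\boldsymbol\mu_e$, with $\psi\ne\eta$ if $n=0$. The $(\psi,\eta)$-eigenspace of $\Hc^1(\mathcal C)$ is a line. The geometric Frobenius over $\F_Q$ acts on it by $-q$ in the unramified case, and by
$-\sum_{y\in\F_q}\psi\bigl((-1)^{m-1}y^2/2\bigr)$
in the ramified case.
\end{lemma}
\begin{proof}
The quotient of $\mathcal C$ by $A\times\boldsymbol\mu_e$ is the line with coordinate $Y^e$. The eigenspace is $\Hc^1$ of a non-constant local system of rank one. If $n=0$, it is a tame local system on $\mathbb A^1\setminus\{0,-1\}$. If $n>0$, it lives on $\mathbb G_m$, is tame at $0$, and has Swan conductor $1$ at $\infty$. In both cases the Euler characteristic is $-1$, so we get a line.

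In the unramified case the projective closure of $\mathcal C$ is a Hermitian curve. It has genus $q(q-1)/2$ and $q^3+1$ points over $\F_{q^2}$. It attains the Weil bound, so every Frobenius eigenvalue on its $H^1$ is $-q$. Our line injects into this $H^1$, because $A$ fixes the points at infinity and $\psi\ne1$.

In the ramified case the line is the whole $\psi$-eigenspace, since $\mathcal C/\boldsymbol\mu_2=\mathbb A^1$. On the fibre over $Y=y\in\F_q$, the Frobenius endomorphism is the translation $X\mapsto X^q=X+(-1)^{m-1}y^2/2$. The trace formula on the $Y$-line gives the result.
\end{proof}

\subsection{Vanishing of invariants}
The elements $(l,l,1)\in H$ act on $M$ through the compact group $T=L^\times/F^\times$. By \eqref{gd}, $T$ fixes $u$ and $\delta$, and acts on $v$ through the isomorphism $T\simeq L^1$, $l\mapsto\bar l/l$.

\begin{proposition}\label{van}
No $\GL_2(F)\times D^\times$-subquotient of $\Uc$ has a non-zero vector fixed by $T$, or by $\SL_2(\OO_F)$.
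\end{proposition}
\begin{proof}
Both groups are compact and act smoothly, so it is enough to treat $\Uc$ itself.

By \eqref{eq}, the map $f=(u,\delta)\colon M\to\DD\times(F^\times*t)$ is a base change of $N$. Let $S$ be the product of a closed disc in $\DD$ and a compact open subset of $F^\times*t$. Then $H^1(S,\mathbb Z/\ell^i)=0$, and $M_S=f^{-1}(S)$ is affinoid because $|N(v)|=|v|^e$. The stalks of $Rf_*$ are therefore the cohomology of the geometric fibres (\cite[Lemma 4.4.1]{CS}), which are given by Lemma \ref{torsor}. Put $\mathcal F=f_*(\mathbb Z/\ell^i)$. We obtain
\[
H^1(M_S,\mathbb Z/\ell^i)=H^1(S,\mathcal F),\qquad\mathcal F^T=\mathbb Z/\ell^i .
\]
By continuity of the action and quasi-compactness, every class comes from $H^1(S,\mathcal F^{T'})$ for an open subgroup $T'$ of $T$. The sum over $T/T'$ maps $\mathcal F^{T'}$ into the constant sheaf, and hence kills this group. Since $[T:T']$ divides $e$ times a power of $p$, every $T$-invariant class in $H^1(M_S,\mathbb Z/\ell^i)$ is killed by $e$.

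Now let $K$ be adapted, and let $\alpha\in H^1(\X_K^{(h)},\mathbb Z/\ell^i)$ be $T$-invariant. For a closed disc $\W\subset\X_{K_0}^{(h)}$, the affinoid $\W_\infty$ lies in some $M_S$, so $e\alpha$ vanishes on $\W_\infty$. By \cite[Corollary 7.18]{Sc} it vanishes on some $\W_{K'}$ with $K'\subset K$. Taking the trace, it vanishes on $\W_K$, as $[K:K']$ is a power of $p$. Every class in $\Hc^1(\X_K^{(h)},\mathbb Z/\ell^i)$ comes from some $\W_K$, so $e\alpha=0$ by duality. Letting $i$ grow, we get $H^1(\X_K^{(h)})^T=0$, and dually $\Hc^1(\X_K^{(h)})^T=0$.

A vector fixed by $\SL_2(\OO_F)$ is fixed by $K=\{g\in K_0\mid\det g\in U_F^k\}$ for some $k$. The class of $\delta$ modulo $U_F^k$ trivializes the covering $\LT_K\to\LT_{K_0}$. Thus $\LT_K$ is a disjoint union of open discs, and $\Uc^K=0$.
\end{proof}

\section{Statement of the main theorem}\label{s5}
\subsection{Review on admissible pairs}\label{types}
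Let $\chi$ be a smooth character of $L^\times$ and $\bar\chi$ its conjugate. The pair $(L/F,\chi)$ is \emph{admissible} if $\chi$ is non-trivial on $L^1$, and also on $L^1\cap U_L^1$ when $L/F$ is ramified. Let $n=n(\chi)\geq 0$ be the largest integer such that $\chi$ is non-trivial on $L^1\cap U_L^n$. This is the level of a minimal twist of $\chi$, and it is odd in the ramified case.

Bushnell and Henniart construct representations $\pi_\chi=\cInd_J^{\GL_2(F)}\Lambda_\chi$ and $\rho_\chi=\Ind_{J'}^{D^\times}\Lambda'_\chi$, where $J$ and $J'$ are open subgroups containing $L^\times$. We need only the following features of the construction (\cite[\S\S6.4, 19, 20, 54, 56]{BH}, recalled in \cite[\S5.1]{Ts}).

\begin{itemize}
\item[(a)] The classes of $\pi_\chi$ and $\rho_\chi$ depend only on the $F$-isomorphism class of the pair. The $\pi_\chi$ are exactly the irreducible cuspidal representations of $\GL_2(F)$. The $\rho_\chi$ are exactly the irreducible smooth representations of $D^\times$ of dimension greater than one.
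\item[(b)] Each of $J$ and $J'$ is the product of $L^\times$ and a normal open pro-$p$ subgroup, except that $J=F^\times K_0$ when $n=0$.
\item[(c)] Let $\Sigma_\chi$ be the sum of the $e$ characters of $L^\times$ which agree with $\chi$ on $F^\times U_L^1$. The restrictions to $L^\times$ are as follows:
\[
\begin{array}{l|cc}
&\Lambda_\chi&\Lambda'_\chi\\ \hline
n\text{ odd}&\chi&\Sigma_\chi-\chi\\
n>0\text{ even}&\Sigma_\chi-\chi&\chi\\
n=0&\Sigma_\chi-\chi-\bar\chi&\chi
\end{array}
\]
\end{itemize}
The table restates the defining conditions of $\Lambda_\chi$ and $\Lambda'_\chi$. In the ramified case $\Sigma_\chi-\chi$ is the character $(-1)^{v_L}\chi$. In the unramified case $\Sigma_\chi-\chi$ and $\Sigma_\chi-\chi-\bar\chi$ have dimensions $q$ and $q-1$, are multiples of $\chi$ on $F^\times U_L^1$, and have traces $-\chi$ and $-\chi-\bar\chi$ elsewhere.

Next we recall the character $\Delta_\chi$ of \cite[\S34.4]{BH}. In the unramified case $\Delta_\chi=(-1)^{v_L}$. In the ramified case, choose a non-trivial character $\psi_0$ of $\F_q$. Define $\zeta\in\F_q^\times$ by $\chi(l)=\psi_0(2\zeta\beta)$ for $l=1+\beta\varpi_L^n+\cdots\in L^1$. Then $\Delta_\chi$ is the inflation of $\kappa$ on $\OO_L^\times$, and
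\begin{equation}\label{Delta}
\Delta_\chi(\varpi_L)=\kappa(\zeta)\lambda^n,\qquad\lambda=q^{-1/2}\sum_{x\in\F_q^\times}\kappa(x)\psi_0(x).
\end{equation}
We put $\tau_\chi=\Ind_{W_L}^{W_F}(\chi\Delta_\chi^{-1})$. It is irreducible, since $\chi\Delta_\chi^{-1}$ is non-trivial on $L^1$.

\subsection{Main theorem and a consequence}
Put $z=(\varpi,1,1)\in G$ and $\Ub=\Uc/(z-\chi(\varpi))\Uc$. This is an admissible representation of $\GL_2(F)$.

\begin{theorem}\label{main}
Let $(L/F,\chi)$ be any admissible pair.

{\rm 1.} There is a $G$-equivariant injection $\pi_\chi\otimes\rho_\chi^\vee\otimes\tau_\chi^\vee\hookrightarrow\Ub$. Its image is the $\pi_\chi$-isotypic part, which is a direct summand.

{\rm 2.} This injection induces an isomorphism of $D^\times\times W_F$-representations
\[
\Hom_{\GL_2(F)}(\Uc,\pi_\chi)\xrightarrow{\ \sim\ }\rho_\chi\otimes\tau_\chi .
\]
\end{theorem}

\begin{remark}\label{corr}
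This is \cite[Theorem 5.17]{Ts} with two corrections.

First, the target of the injection is printed there as $\Uc$. But $z$ shifts $h$, so it has no eigenvector in $\Uc$. One has to pass to the quotient $\Ub$, which for $\chi(\varpi)=1$ is the target in \cite[Proposition 5.16]{Ts}.

Second, the formula for $\tau_\chi$ is printed there with $\Delta_\chi$ in place of $\Delta_\chi^{-1}$. The two agree unless $L/F$ is ramified and $q\equiv3\pmod4$. We follow \cite[\S34.4]{BH}, the normalization to which \cite{Ts} refers, where $\Ind\xi$ corresponds to $\pi_{\Delta_\xi\xi}$. The computation in \S\ref{occ} shows independently that the inverse is needed.
\end{remark}

We recall the result of Strauch and Mieda (\cite[Theorem 2.5.2]{St} and \cite[Theorem 3.7]{Mi1}). Its proof is local, and it makes no assertion about $W_F$.

\begin{theorem}\label{SM}
For an irreducible cuspidal representation $\pi$ of $\GL_2(F)$, we have $\Hom_{\GL_2(F)}(\Uc,\pi)\simeq\JL(\pi)^{\oplus2}$ as representations of $D^\times$.
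\end{theorem}

Let $n=n(\chi)$. Choose a non-trivial character $\eta$ of $\boldsymbol\mu_e$. If $n=0$, we require also $\eta\ne\chi|_{\boldsymbol\mu_{q+1}}$, which is possible as $q+1\ge4$. Put $\mu(l)=\eta([l])$ for $l\in L^\times$, and
\[
(\theta_1,\theta_2)=
\begin{cases}
(\chi,\ \chi\mu)&\text{if $n$ is odd},\\
(\chi\mu,\ \chi)&\text{if $n$ is even}.
\end{cases}
\]
Let $\theta=\theta_1\otimes\theta_2^{-1}$, a character of $L^\times\times L^\times$.

\begin{proposition}\label{key}
{\rm 1.} The character $\Phi=\theta\otimes\chi^{-1}\Delta_\chi$ of $H$ is a subquotient of $\Ub|_H$.

{\rm 2.} Every irreducible $\GL_2(F)\times D^\times$-subquotient of $\Ub$ which contains $\theta$ is isomorphic to $\pi_\chi\otimes\rho_\chi^\vee$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
Put
\[
\mathcal E=\Hom_{\GL_2(F)}(\Uc,\pi_\chi)=\Hom_{\GL_2(F)}(\Ub,\pi_\chi).
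\]
By Theorem \ref{SM}, $\mathcal E\simeq\rho\otimes\tau$, where $\rho=\JL(\pi_\chi)$ and $\tau$ is some two-dimensional representation of $W_F$. The cuspidal representation $\pi_\chi$ is projective and injective among smooth representations on which $z$ acts by $\chi(\varpi)$ (cf.\ \cite[\S10a]{BH}). So there is a $G$-equivariant decomposition
\begin{equation}\label{dec}
\Ub=(\pi_\chi\otimes\mathcal E^\vee)\oplus\mathcal U',
\end{equation}
where $\mathcal U'$ has no subquotient $\pi_\chi$.

The group $L^\times\times L^\times$ acts semisimply on $\Ub$, being compact modulo a subgroup acting by scalars. A non-zero $\theta$-eigenvector in $\mathcal U'$ would generate a representation with an irreducible quotient containing $\theta$, contrary to Proposition \ref{key}.2. So, by Proposition \ref{key}.1, $\Phi$ is a subquotient of $\pi_\chi\otimes\rho^\vee\otimes\tau^\vee$. Proposition \ref{key}.2 now gives $\rho\simeq\rho_\chi$. Moreover $\chi\Delta_\chi^{-1}$ is a constituent of the two-dimensional representation $\tau|_{W_L}$, hence a subrepresentation or a quotient. Frobenius reciprocity gives a non-zero map between $\tau$ and $\tau_\chi$, which must be an isomorphism. Both assertions follow from \eqref{dec}. As $\mathcal E$ does not involve $\varpi$, the first holds for every choice of uniformizer.
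\end{proof}

As in \cite{Ts}, Theorem \ref{main}.2 and (a) have the following immediate consequence.

\begin{corollary}
The NALT for $\GL_2(F)$, namely $\Hom_{\GL_2(F)}(\Uc,\pi)\simeq\JL(\pi)\otimes\LL(\pi)$ for all irreducible cuspidal $\pi$, is equivalent to the formulas $\JL(\pi_\chi)=\rho_\chi$ and $\LL(\pi_\chi)=\tau_\chi$ of Bushnell and Henniart.
\end{corollary}

\section{Proof of Proposition \ref{key}}\label{s6}
\subsection{Occurrence of the character}\label{occ}
We apply \S\ref{aff} and \S\ref{s3} with $n=n(\chi)$ and with $j>n$ so large that $\chi$ is trivial on $U_F^j$. Then $\chi|_U$ factors through a non-trivial character $\psi$ of $A$. Let $\phi$ be the Frobenius eigenvalue on the $(\psi,\eta)$-line of Lemma \ref{curve}. In the unramified case $\phi=-q=Q^{1/2}\Delta_\chi(\varpi_L)$. In the ramified case, \eqref{Delta} and $\lambda^2=\kappa(-1)$ give
\[
\phi=-\sum_{y\in\F_q}\psi_0\bigl((-1)^{m-1}\zeta y^2\bigr)
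=-\kappa\bigl((-1)^{m-1}\zeta\bigr)\lambda q^{1/2}=-Q^{1/2}\Delta_\chi(\varpi_L).
\]
By \eqref{omega}, an element $\gamma\in\Gamma$ acts on the line by
\[
\chi(c)\,\eta(\omega(\gamma))\,\phi^r
=Q^{r/2}\chi(c)\Delta_\chi(s)\times
\begin{cases}\mu(g)&\text{if $n$ is even},\\ \mu(d)^{-1}&\text{if $n$ is odd}.\end{cases}
\]
Since $c=gd^{-1}s^{-1}$ and $Q^r=q^{n_\sigma}$, this is the value at $\gamma$ of the character $\Phi_0=\Phi(-1/2)$ of $H$.

The affinoid $\Z$ lies in some $\W_\infty$, on which $u$, $X$ and $Y$ can be approximated uniformly by functions of finite level (Theorem \ref{We}.1). Hence, for a small adapted $K$ with $\det K\subset U_F^j$, the affinoid $\Z$ is the inverse image of an affinoid $\Z_K\subset\X_K^{(0)}$, and $X$ and $Y$ are congruent to functions on $\Z_K$. Pull-back along the surjection $\Z\to\Z_K$ preserves supremum norms. So, by Lemmas \ref{red} and \ref{act}, these functions define a dominant $\Gamma$-equivariant morphism $\overline\Z_K\to\mathcal C$. By Lemma \ref{transfer}.1, $\Phi_0|_\Gamma$ is a quotient of $\Hc^1(\Z_K)$.

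Let $\Z'_K$ be the union of the finitely many $H^0$-translates of $\Z_K$. By Lemma \ref{act},
\[
\Hc^1(\Z'_K)=\Ind_\Gamma^{H^0}\Hc^1(\Z_K),
\]
and this has $\Phi_0|_{H^0}$ as a quotient. If $\mathbf a_L(\sigma)=\varpi_L$, the value of $\Phi_0$ at $(\varpi_L,1,\sigma)\in H^0$ is $Q^{1/2}$ times a root of unity. So $\Phi_0|_{H^0}$ is not a constituent of a finite permutation representation. By Lemma \ref{transfer}.2, it is a subquotient of $\Hc^1(\X_K^{(0)})$.

Finally, the $H$-span of $\Hc^1(\X_K^{(0)})(1/2)$ in $\Ub$ is its induction from $H^0z^{\mathbb Z}$, a subgroup of index one or two, with $z$ acting by $\chi(\varpi)=\Phi(z)$. It therefore has $\Phi$ as a subquotient. This proves Proposition \ref{key}.1.

\subsection{Recognition of the representations}
\begin{lemma}\label{mackey}
Let $\nu$ and $\nu'$ be characters of $L^\times$ which agree on $F^\times U_L^1$. Let $\Pi$ be an irreducible cuspidal representation of $\GL_2(F)$, or an irreducible smooth representation of $D^\times$ of dimension greater than one. Suppose that $\Pi$ contains $\nu$ but not $\nu'$. Then $\Pi$ is $\pi_\xi$ (resp.\ $\rho_\xi$) for an admissible pair $(L/F,\xi)$ such that $\Lambda_\xi$ (resp.\ $\Lambda'_\xi$) contains $\nu$ but not $\nu'$.
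\end{lemma}
\begin{proof}
By (a), $\Pi$ comes from some admissible pair $(L'/F,\xi)$. In either case, write $(J,\Lambda)$ for its inducing datum. By Mackey's formula, $\Pi|_{L^\times}$ is a direct sum of representations $\Ind_{L^\times\cap{}^gJ}^{L^\times}{}^g\Lambda$. One of them contains $\nu$, and none contains $\nu'$. Conjugating the embedding of $L$, we may assume that $g=1$ for that summand. If $L^\times\cap J$ were contained in $F^\times U_L^1$, Frobenius reciprocity would not distinguish $\nu$ from $\nu'$. Hence it is not.

We claim that $L$ is $J$-conjugate to $L'$. Suppose first that $J=F^\times K_0$. Then $K_0$ contains a unit of $L$ with residue class outside $\F_q$. So $L/F$ is unramified and $\OO_L\subset\mathrm M_2(\OO_F)$. All such embeddings are $K_0$-conjugate, since each makes $\OO_F^2$ a free $\OO_L$-module of rank one.

In the other cases, the compact abelian group $(L^\times\cap J)/F^\times$ is not pro-$p$. So it has a non-trivial element of order prime to $p$, say the class of $l$. By (b), $J/F^\times$ has a normal pro-$p$ Sylow subgroup with a complement inside $L'^\times/F^\times$. By the Schur--Zassenhaus theorem, $l$ is $J$-conjugate to an element of $L'^\times$. Since $L=F[l]$, the claim follows.

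We may thus assume $L=L'$, and the chosen summand is $\Lambda|_{L^\times}$.
\end{proof}

Let $\pi\otimes\rho^\vee$ be an irreducible subquotient of $\Ub$ containing $\theta$. Then $\pi$ contains $\theta_1$ and $\rho$ contains $\theta_2$. A character of $L^\times$ common to $\pi$ and $\rho$ would give a $T$-fixed vector. So, by Proposition \ref{van}, $\pi$ omits $\theta_2$ and $\rho$ omits $\theta_1$.

The character $\theta_2$ is non-trivial on $L^1$, so $\dim\rho>1$. By the assertion on $\SL_2(\OO_F)$ in Proposition \ref{van}, also $\dim\pi>1$. Suppose that $\pi$ is not cuspidal. Then it is a constituent of a principal series representation whose other constituent, if any, is a character. As $L^\times/F^\times$ acts simply transitively on $\mathbb P^1(F)$, this principal series contains every character of $L^\times$ extending its central character, in particular $\theta_2$. A character of $\GL_2(F)$ is trivial on $L^1$, so $\theta_2$ occurs in $\pi$. This is a contradiction, so $\pi$ is cuspidal.

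Lemma \ref{mackey} now applies to $\pi$ and to $\rho$. In each case the resulting character $\xi$ agrees with $\chi$ on $F^\times U_L^1$, by (c). Hence $n(\xi)=n$ and $\Sigma_\xi=\Sigma_\chi$, and we can read off $\xi$ from the table.
\begin{itemize}
\item Let $n$ be odd, so that $\theta_1=\chi$. For $\pi$, the representation $\Lambda_\xi$ contains only $\xi$, and it contains $\theta_1$. For $\rho$, the representation $\Lambda'_\xi$ omits only $\xi$ from $\Sigma_\chi$, and it omits $\theta_1$. In both cases $\xi=\chi$.
\item Let $n$ be even, so that $\theta_2=\chi$. For $\rho$, the representation $\Lambda'_\xi$ contains only $\xi$, and it contains $\theta_2$. For $\pi$, the representation $\Lambda_\xi$ omits at most $\xi$ and $\bar\xi$ from $\Sigma_\chi$, and it omits $\theta_2$. In both cases $\xi\in\{\chi,\bar\chi\}$.
\end{itemize}
By (a), $\pi\simeq\pi_\chi$ and $\rho\simeq\rho_\chi$. This proves Proposition \ref{key}.2, and with it Theorem \ref{main}.\qed

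\end{document}
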